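\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Mrom}{\mathrm{M}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\fbold}{\boldsymbol{f}}
\newcommand{\fboldstar}{\boldsymbol{f}_{\!\star}}
\newcommand{\ubold}{\boldsymbol{u}}
\newcommand{\ebold}{\boldsymbol{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The sharpened energy-Strichartz inequality]{A short proof of the sharpened energy-Strichartz inequality for the wave equation}
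\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Negro showed that the deficit in the Bez--Rogers Strichartz inequality on $\R^{1+5}$ is comparable to the squared distance from the maximisers. We give a short proof, built on one integration by parts in frequency space. It needs no second variation, no spherical harmonics and no profile decomposition.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Hcal=\dot H^1(\R^5)\times L^2(\R^5)$ be the space of real pairs $\fbold=(f_0,f_1)$ of finite energy $\norm{\fbold}_\Hcal^2=\norm{\nabla f_0}_{L^2}^2+\norm{f_1}_{L^2}^2$. By a theorem of Bez and Rogers~\cite{BR}, a real solution of $u_{tt}=\Delta u$ with data $\ubold(0)=(u(0),u_t(0))\in\Hcal$ obeys
\begin{equation}\label{eq:BR}
\norm{u}_{L^4(\R^{1+5})}^2\le\frac1{8\pi}\norm{\ubold(0)}_\Hcal^2 .
\end{equation}
The maximisers form the set $\Mrom$ generated from $\fboldstar=(4(1+\abs{x}^2)^{-2},0)$ by real multiples, translations, dilations, and the operators
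\begin{equation}\label{eq:rotation}
\begin{bmatrix}\cos\Theta&\frac{\sin\Theta}{\sqrt{-\Delta}}\\ -\sqrt{-\Delta}\sin\Theta&\cos\Theta\end{bmatrix},
\qquad \Theta=t_0\sqrt{-\Delta}+\theta,\quad t_0,\theta\in\R.
\end{equation}
Our purpose is to give a simpler proof of the following result of Negro~\cite[Theorem~1]{Ne22}, in which distances are measured in $\Hcal$.

\begin{theorem}\label{thm:main}
There is $C>0$ such that every real solution of $u_{tt}=\Delta u$ on $\R^{1+5}$ with $\ubold(0)\in\Hcal$ satisfies
\begin{equation*}
C\dist(\ubold(0),\Mrom)^2\le\frac1{8\pi}\norm{\ubold(0)}_\Hcal^2-\norm{u}_{L^4(\R^{1+5})}^2\le\frac1{8\pi}\dist(\ubold(0),\Mrom)^2 .
\end{equation*}
\end{theorem}

The substance of the theorem is the lower bound. Its proof in~\cite{Ne22}, like that of its conformal analogue in~\cite{Ne18}, follows the scheme of Bianchi and Egnell~\cite{BE}. The Hessian of the deficit at $\fboldstar$ is moved to $\SSS^5$ by the Penrose transform and expanded in spherical harmonics, and the resulting tridiagonal form is shown to be coercive. The profile decomposition of Bahouri and G\'erard~\cite{BG} then deals with data far from $\Mrom$. We know of no other proof. Recent work on the stability of other Strichartz inequalities~\cite{DY,GNO} also starts from the Hessian.

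We start instead from the Cauchy--Schwarz argument of Foschi~\cite{Fo} and Bez--Rogers, and keep its remainder. If $h$ encodes the data on the Fourier side, this remainder measures how far $h(\xi)h(\eta)$ is from a function of $(\abs\xi+\abs\eta,\xi+\eta)$. We pair $h(\xi)h(\eta)$ with an explicit divergence that annihilates all such functions. The integral in $\eta$ leaves a first order differential operator acting on $h(\xi)$, with a few moments of $h$ as coefficients. The symmetries of the wave equation let us fix the ratios of these moments exactly, and the operator becomes a multiple of $\nabla+\frac53\xi/\abs\xi$, whose kernel is spanned by a maximiser. No error term arises, so we never need to know beforehand that $h$ is near $\Mrom$.

Integrating out one of two variables to recover a gradient is an idea from kinetic theory. It was used for the Landau equation by Desvillettes~\cite{De}, and for the relativistic Landau equation by Strain and Taskovi\'c~\cite{ST}. The matrix $K$ in~\eqref{eq:K} is, up to a scalar factor, the massless case of the Belyaev--Budker kernel studied in~\cite{ST}.

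Besides textbook analysis, we use Hardy's inequality $\norm{\psi/\abs{\cdot}}_{L^2(\R^5)}\le\frac23\norm{\nabla\psi}_{L^2(\R^5)}$ and the original estimate of Strichartz~\cite{St}, with any constant:
\begin{equation}\label{eq:Strichartz}
\norm{e^{it\sqrt{-\Delta}}f}_{L^3(\R^{1+5})}\lesssim\norm{f}_{\dot H^{1/2}(\R^5)}.
\end{equation}
Inequality~\eqref{eq:BR} and its cases of equality are recovered along the way. The symbol $\lesssim$ always hides an absolute constant.

Section~\ref{sec:proof} contains the proof. Two standard lemmas are stated there and verified in the appendix.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Write $\norm{\cdot}$ for the norm of $L^2(\R^5;\CC)$. With the unitary Fourier transform,
\[
\fbold\mapsto h:=\abs\xi\hat f_0-i\hat f_1
\]
is a real-linear isometry of $\Hcal$ onto this space, and it turns~\eqref{eq:rotation} into multiplication by $e^{i(t_0\abs\xi+\theta)}$. It sends $\fboldstar$ to a multiple of $e^{-\abs\xi}$, as one sees by integrating the Poisson kernel formula $\int e^{-s\abs\xi+ix\cdot\xi}\,d\xi=c\,s(s^2+\abs x^2)^{-3}$ over $s>1$. We therefore identify
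\[
\Mrom=\big\{c\,e^{-s\abs\xi+i(t_0\abs\xi+x_0\cdot\xi)}\ :\ c\in\CC,\ s>0,\ (t_0,x_0)\in\R^{1+5}\big\}.
\]
For nonzero $\xi,\eta\in\R^5$ we abbreviate
\[
p=(\abs\xi,\xi),\qquad q=(\abs\eta,\eta),\qquad \omega=\xi/\abs\xi,\qquad \nu=\eta/\abs\eta .
\]
Let $\Lambda=\{(y_0,y')\in\R^{1+5}:y_0>\abs{y'}\}$, let $\rho(y)=(y_0^2-\abs{y'}^2)^{1/2}$ on $\overline\Lambda$, and put $\ebold=(1,0)\in\Lambda$. Dots denote Euclidean products, extended bilinearly to complex vectors. For $h$ in the dense class $\Dcal:=C_c^\infty(\R^5\setminus\{0\})$, the function
\[
U_h(z):=\int_{\R^5}h(\xi)e^{iz\cdot p}\,\frac{d\xi}{\abs\xi},\qquad z\in\CC^{1+5},
\]
is entire, and the solution with data $h$ is $u=(2\pi)^{-5/2}\Re U_h$ on $\R^{1+5}$. Lebesgue norms of $u$ and $U_h$ are taken over $\R^{1+5}$. Set
\[
N(h):=\sqrt{8\pi}\,\norm{u}_{L^4},\qquad P(h):=\int_{\R^5}\omega\abs{h}^2\,d\xi,\qquad D(h):=\norm h^4-\abs{P(h)}^2-N(h)^4 .
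\]
Theorem~\ref{thm:main} now reads
\begin{equation}\label{eq:goal}
\dist(h,\Mrom)^2\lesssim\norm h^2-N(h)^2\le\dist(h,\Mrom)^2 .
\end{equation}

The first lemma, proved in the appendix, is the argument of~\cite{BR} written as an identity. The treatment of the momentum $P$ there goes back to Carneiro~\cite{Ca}.

\begin{lemma}\label{lem:remainder}
For $h\in\Dcal$, the number $N(h)$ is a fixed positive multiple of $\norm{U_h}_{L^4}$, and there is a bounded Borel function $G$ on $\R^{1+5}$ such that
\begin{equation}\label{eq:remainder}
D(h)=\iint\abs{h(\xi)h(\eta)-G(p+q)}^2\,(1-\omega\cdot\nu)\,d\xi\,d\eta .
\end{equation}
Moreover, $D(h)=0$ if $h=c\,e^{-w\cdot p}$ with $c\in\CC$ and $\Re w\in\Lambda$.
\end{lemma}

By density, the seminorm $N$ satisfies $N(h)\le\norm h$ on all of $L^2$; in particular it is continuous. Equality holds on $\Mrom$, where $D$ and $P$ vanish. These facts already give the upper bound in~\eqref{eq:goal}; compare~\cite[Proposition~2.1]{Ne18}. Indeed, for $m\in\Mrom$ with $\norm m=1$,
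\[
N(h)\ge N(rm)-N(rm-h)\ge r-\norm{rm-h}\longrightarrow\Re\langle h,m\rangle\qquad(r\to+\infty),
\]
and $\dist(h,\Mrom)^2=\norm h^2-(\sup_m\Re\langle h,m\rangle)^2$ because $\Mrom$ is a union of real lines through $0$.

For the lower bound, we will choose a frame of reference by maximising
\[
W_h(z):=\rho(\Im z)^{3/2}\abs{U_h(z)},\qquad z\in\R^{1+5}+i\Lambda .
\]
The bound $A\gtrsim N(h)^4$ below is a refined Sobolev inequality in the manner of G\'erard, Meyer and Oru~\cite{GMO}, and we prove it with the level set splitting of Chemin and Xu~\cite{CX}.

\begin{lemma}\label{lem:max}
Let $h\in\Dcal$ and $\norm h=1$. Then $W_h$ attains its supremum $A$, and $A\gtrsim N(h)^4$. If $X+iy$ is a maximum point and $y=y_0(1,\beta)$, then $1-\abs\beta^2\gtrsim A^4$.
\end{lemma}
\begin{proof}
Let $X=(t,x)\in\R^{1+5}$ and $y=y_0(1,\beta)\in\Lambda$ be arbitrary. By Cauchy--Schwarz, polar coordinates, and $1-r^2\le2(1-\abs\beta r)$ for $\abs r\le1$,
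\[
\abs{U_h(X+iy)}^2\le\int e^{-2y\cdot p}\frac{d\xi}{\abs\xi^2}\lesssim\frac1{y_0^3}\int_{-1}^1\frac{1-r^2}{(1-\abs\beta r)^3}\,dr\le\frac{4}{y_0^3(1-\abs\beta^2)} .
\]
Hence $W_h(X+iy)^4\lesssim1-\abs\beta^2$. This gives $0<A<\infty$ and the last assertion.

It also shows that $\abs\beta$ stays away from $1$ on the set $\{W_h\ge A/2\}$. As $h\in\Dcal$, on this set $W_h\le C_hy_0^{3/2}e^{-c_hy_0}$ with $c_h>0$, so $y$ stays in a compact subset of $\Lambda$. For such $y$, an integration by parts in $\abs\xi$ bounds $W_h$ by $C_h'\int_{\SSS^4}(1+\abs{t+x\cdot\omega})^{-1}d\omega$, which tends to $0$ as $\abs X\to\infty$. Thus $\{W_h\ge A/2\}$ is compact, and $A$ is attained.

Finally, let $s>0$. Since $\abs{U_h(X+is\ebold)}\le As^{-3/2}$, Chebyshev's inequality and~\eqref{eq:Strichartz} give
\[
\big|\{X:\abs{U_h(X)}>2As^{-3/2}\}\big|\le\frac{s^{9/2}}{A^3}\norm{U_h-U_h(\cdot+is\ebold)}_{L^3}^3\lesssim\frac{s^6}{A^3}I(s)^{3/2},
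\]
where $I(s):=\int\abs h^2\frac{(1-e^{-s\abs\xi})^2}{s\abs\xi}\,d\xi\le1$. Substituting $\alpha=2As^{-3/2}$, we obtain
\[
\norm{U_h}_{L^4}^4=4\int_0^\infty\alpha^3\big|\{\abs{U_h}>\alpha\}\big|\,d\alpha\lesssim A\int_0^\infty I(s)\frac{ds}s=A\int_0^\infty\frac{(1-e^{-r})^2}{r^2}\,dr\lesssim A.\qedhere
\]
\end{proof}

From now on, for scalar functions $\psi$ and vector fields $V$ on $\R^5$,
\[
\lambda:=\tfrac53,\qquad \varphi(\xi):=e^{-\lambda\abs\xi},\qquad B\psi:=\nabla\psi+\lambda\omega\psi,\qquad B^*V:=-\Div V+\lambda\,\omega\cdot V .
\]
Note that $B\varphi=0$. The next lemma is the Fredholm alternative for $B^*B$, which is a hydrogen Hamiltonian; see the appendix.

\begin{lemma}\label{lem:div}
If $g\in L^2(\R^5;\CC)$ is orthogonal to $\varphi$, then $g=B^*V$ for some $V\in H^1(\R^5;\CC^5)$ with $\norm V_{H^1}\lesssim\norm g$.
\end{lemma}

We come to the main step, which involves no smallness assumption.

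\begin{proposition}\label{prop:key}
Let $h\in\Dcal$, and suppose that $W_h$ attains its maximum $A>0$ at $i\ebold$. Then
\[
A\,\dist(h,\CC\varphi)\lesssim D(h)^{1/2}.
\]
\end{proposition}
\begin{proof}
Let $a=U_h(i\ebold)$, so that $\abs a=A$, and let $b=a^{-1}\int q\,h(\eta)e^{-\abs\eta}\,d\eta/\abs\eta\in\CC^{1+5}$. The gradients of $\log W_h(X+iy)$ at $i\ebold$ with respect to $X$ and $y$ are $-\Im b$ and $\frac32\ebold-\Re b$. Both vanish, so $b=\frac32\ebold$. In other words,
\begin{equation}\label{eq:moments}
\int h(\eta)e^{-\abs\eta}\frac{d\eta}{\abs\eta}=a,\qquad\int h(\eta)e^{-\abs\eta}\,d\eta=\frac32a,\qquad\int\nu\,h(\eta)e^{-\abs\eta}\,d\eta=0 .
\end{equation}

Consider the symmetric $5\times5$ matrix
\begin{equation}\label{eq:K}
K_{jk}:=(1-\omega\cdot\nu)\delta_{jk}+\omega_j\nu_k+\nu_j\omega_k .
\end{equation}
It satisfies
\[
K\omega=K\nu=\omega+\nu,\qquad\sum_j\partial_{\xi_j}K_{jk}=\frac{4\nu_k}{\abs\xi},\qquad\sum_j\partial_{\eta_j}K_{jk}=\frac{4\omega_k}{\abs\eta};
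\]
the second formula holds because $(\partial_{\xi_j}\omega_k)$ is symmetric with trace $4/\abs\xi$, and the third likewise. Given $V=V(\xi)\in C_c^\infty(\R^5;\CC^5)$, put $J:=e^{-\abs\eta}KV\in W^{1,1}(\R^{10};\CC^5)$ and
\begin{equation}\label{eq:Psi}
\Psi:=\Div_\xi J-\Div_\eta J=e^{-\abs\eta}\bigg[\sum_{j,k}K_{jk}\,\partial_jV_k+\Big(\frac{4\nu}{\abs\xi}-\frac{4\omega}{\abs\eta}+\omega+\nu\Big)\cdot V\bigg].
\end{equation}
We need three properties of $\Psi$.

First, $J\cdot(\omega-\nu)=0$. For every $X=(t,x)\in\R^{1+5}$, integration by parts therefore gives
\[
\iint\Psi\,e^{iX\cdot(p+q)}\,d\xi\,d\eta=-it\iint J\cdot(\omega-\nu)\,e^{iX\cdot(p+q)}\,d\xi\,d\eta=0 .
\]
The image of the finite measure $\Psi\,d\xi\,d\eta$ under $(\xi,\eta)\mapsto p+q$ thus has zero Fourier transform, and so it is zero. Hence, for every bounded Borel function $G$,
\begin{equation}\label{eq:one}
\iint G(p+q)\,\Psi\,d\xi\,d\eta=0 .
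\end{equation}

Second, integrate~\eqref{eq:Psi} against $h(\eta)$. By~\eqref{eq:moments}, every term containing $\nu$ disappears, and
\begin{equation}\label{eq:two}
\int h(\eta)\Psi(\xi,\eta)\,d\eta=\frac32a\Div V+\Big(\frac32a-4a\Big)\omega\cdot V=-\frac32a\,B^*V(\xi).
\end{equation}

Third, $\abs\Psi\lesssim e^{-\abs\eta}(1+\abs\eta^{-1})(\abs{\nabla V}+\abs V+\abs V/\abs\xi)$, while
\[
\int_{\SSS^4}\frac{d\nu}{1-\omega\cdot\nu}=\abs{\SSS^3}\int_{-1}^1\frac{1-r^2}{1-r}\,dr=2\abs{\SSS^3}.
\]
Hardy's inequality then yields
\begin{equation}\label{eq:three}
\iint\frac{\abs\Psi^2}{1-\omega\cdot\nu}\,d\xi\,d\eta\lesssim\norm V_{H^1}^2 .
\end{equation}

Now take $G$ from Lemma~\ref{lem:remainder}. By~\eqref{eq:one}, \eqref{eq:two}, Cauchy--Schwarz and~\eqref{eq:three},
\[
\frac32A\,\bigg|\int h\,B^*V\,d\xi\bigg|=\bigg|\iint\big(h(\xi)h(\eta)-G(p+q)\big)\Psi\,d\xi\,d\eta\bigg|\lesssim D(h)^{1/2}\norm V_{H^1}.
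\]
The inequality between the outer terms extends by density to all $V\in H^1$. Write $h=c\varphi+g$ with $g\perp\varphi$. As $\varphi$ is real, Lemma~\ref{lem:div} applies to $\bar g$, and the choice $B^*V=\bar g$ gives $A\norm g^2\lesssim D(h)^{1/2}\norm g$.
\end{proof}

It remains to move the maximum point to $i\ebold$. This takes a Lorentz boost, which does not preserve $\Mrom$; the momentum will show that the boost is small.

\begin{proof}[Proof of the lower bound in~\eqref{eq:goal}]
By continuity and homogeneity, we may take $h\in\Dcal$ with $\norm h=1$. Define $\delta\ge0$ by
\[
\delta^2:=D(h)+\abs{P(h)}^2=1-N(h)^4\le2\big(1-N(h)^2\big).
\]
It suffices to show that $\dist(h,\Mrom)\lesssim\delta$. Since $0\in\Mrom$, we may suppose that $\delta$ is below a small absolute constant. Then $N(h)^4\ge\frac12$, and by Lemma~\ref{lem:max} the function $W_h$ has a maximum $A\gtrsim1$ at a point $X+iy$, where $y=y_0(1,\beta)$ and $\gamma:=(1-\abs\beta^2)^{-1/2}\lesssim1$.

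Write $y=sL\ebold$, where $s=\rho(y)$ and $L$ is the symmetric matrix of the Lorentz boost with $L\ebold=\gamma(1,\beta)$. Viewing functions of $\xi$ as functions of $p$, define a linear bijection $f\mapsto\tilde f$ of $L^2$, which preserves $\Dcal$, by
\[
\tilde f(sLp)=s^{-5/2}e^{iX\cdot p}f(p).
\]
The measure $d\xi/\abs\xi$ is Lorentz invariant, and $(\norm f^2,P(f))=\int p\,\abs f^2\,d\xi/\abs\xi$. A change of variables thus gives
\begin{equation}\label{eq:covariance}
U_{\tilde h}(z)=s^{3/2}U_h(X+sLz),\qquad\big(\norm f^2,P(f)\big)=L^{-1}\big(\norm{\tilde f}^2,P(\tilde f)\big).
\end{equation}
By the first identity, $N(\tilde h)=N(h)$ and $W_{\tilde h}$ has its maximum $A$ at $i\ebold$. By the second, $\norm f^2\le2\gamma\norm{\tilde f}^2$ and $\norm f^4-\abs{P(f)}^2$ is preserved, so that $D(\tilde h)=D(h)\le\delta^2$.

Proposition~\ref{prop:key} provides $\tilde k\in\CC\varphi$ with $\norm{\tilde h-\tilde k}\lesssim\delta$. Transforming back,
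\[
\norm{h-k}\lesssim\delta,\qquad k=c\,e^{-iX\cdot p}e^{-\lambda y_0(\abs\xi+\beta\cdot\xi)}\quad\text{for some }c\in\CC .
\]
In particular $\frac12\le\norm k\le2$. Since $P(\tilde k)=0$, \eqref{eq:covariance} shows that $P(k)=-\beta\norm k^2$. Therefore
\[
\tfrac14\abs\beta\le\abs{P(k)}\le\abs{P(h)}+\norm{h-k}\big(\norm h+\norm k\big)\lesssim\delta,
\]
and so $\abs\beta\le\frac12$ as well. Deleting $\beta\cdot\xi$ from the formula for $k$ produces an element $k_0\in\Mrom$. After rescaling $\xi$ by $\lambda y_0$,
\[
\frac{\norm{k-k_0}}{\norm k}=\frac{\norm{e^{-\abs\xi-\beta\cdot\xi}-e^{-\abs\xi}}}{\norm{e^{-\abs\xi-\beta\cdot\xi}}}\le\abs\beta\,\frac{\norm{\,\abs\xi e^{-\abs\xi/2}}}{\norm{e^{-3\abs\xi/2}}}\lesssim\delta .
\]
Hence $\norm{h-k_0}\lesssim\delta$, and Theorem~\ref{thm:main} is proved.
\end{proof}

\begin{remark}
We have not computed $C$, and our argument bypasses the numerical local estimate~\cite[Theorem~2]{Ne22}. We note only that $8\pi C\le\frac13$, even for data near $\Mrom$. Let $h$ be $e^{-\abs\xi-\beta\cdot\xi}$, normalised in $L^2$. Then $D(h)=0$ and $\abs{P(h)}=\abs\beta$, so $1-N(h)^2\sim\frac12\abs\beta^2$ as $\beta\to0$. Since $h>0$, its distance from $\Mrom$ can be computed using only the functions $ce^{-s\abs\xi}$. By Lorentz invariance $\int e^{-y\cdot p}\,d\xi$ is a constant multiple of $y_0\rho(y)^{-6}$, whence
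\[
\dist(h,\Mrom)^2=1-\sup_{s>0}\frac{(4s)^5}{(1+s)^{10}}\,\frac{(1-\abs\beta^2)^3}{(1-\abs\beta^2(1+s)^{-2})^6}\sim\frac32\abs\beta^2 .
\]
Accordingly, the factor $\frac{36}{85}$ in~\cite[Theorem~2]{Ne22} should read $\frac{18}{85}$: the form $Q$ estimated there is the second derivative of the deficit, which is twice its quadratic Taylor term. This has no effect on Theorem~\ref{thm:main}.
\end{remark}

\appendix
\section{Two standard computations}

\begin{proof}[Proof of Lemma~\ref{lem:remainder}]
The image of the measure $d\xi\,d\eta/(\abs\xi\abs\eta)$ under $(\xi,\eta)\mapsto\zeta=p+q$ is
\[
d\sigma(\zeta)=\frac{\pi^2}3\rho(\zeta)^2\mathbf 1_\Lambda(\zeta)\,d\zeta;
\]
see~\cite[Lemma~3.1]{BR}. Indeed, by Lorentz invariance it is enough to find the density at $\zeta=\tau\ebold$. There $\eta=-\xi$, and the density is that of the image of $\abs\xi^{-2}d\xi$ under $\xi\mapsto\tau=2\abs\xi$, namely $\abs{\SSS^4}\tau^2/8=\pi^2\tau^2/3$.

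By the Radon--Nikodym theorem, the image of $h(\xi)h(\eta)\,d\xi\,d\eta/(\abs\xi\abs\eta)$ is $G\,d\sigma$ for a compactly supported Borel function $G$ with $\abs G\le\sup\abs h^2$. Thus $U_h(X)^2=\int e^{iX\cdot\zeta}G\,d\sigma$, and Plancherel's theorem gives
\[
\norm{U_h}_{L^4}^4=(2\pi)^6\,\frac{\pi^2}3\int\abs G^2\rho^2\,d\sigma .
\]
The three terms in $4(\Re U_h)^2=U_h^2+\overline{U_h}^{\,2}+2\abs{U_h}^2$ are orthogonal in $L^2(\R^{1+5})$, as their spectra lie in $\overline\Lambda$, $-\overline\Lambda$ and $\{\abs{\zeta_0}\le\abs{\zeta'}\}$. Hence $\norm{\Re U_h}_{L^4}^4=\frac38\norm{U_h}_{L^4}^4$, and
\[
N(h)^4=\frac{24\pi^2}{(2\pi)^{10}}\norm{U_h}_{L^4}^4=\frac12\int\abs G^2\rho^2\,d\sigma .
\]
Since $1-\omega\cdot\nu=\rho(p+q)^2/(2\abs\xi\abs\eta)$, the definitions of $\sigma$ and $G$ show that
\[
\iint\abs{G(p+q)}^2(1-\omega\cdot\nu)\,d\xi\,d\eta=\iint h(\xi)h(\eta)\overline{G(p+q)}\,(1-\omega\cdot\nu)\,d\xi\,d\eta=N(h)^4 .
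\]
Also $\iint\abs{h(\xi)h(\eta)}^2(1-\omega\cdot\nu)\,d\xi\,d\eta=\norm h^4-\abs{P(h)}^2$. Expanding the square proves~\eqref{eq:remainder}.

For $h=c\,e^{-w\cdot p}$ with $\Re w\in\Lambda$, the same computation applies with $G(\zeta)=c^2e^{-w\cdot\zeta}$ on $\overline\Lambda$. All integrals converge by exponential decay, and the integrand in~\eqref{eq:remainder} is zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:div}]
By Hardy's inequality, $B\colon H^2\to H^1$ is bounded. Since $\Div\omega=4/\abs\xi$,
\[
B^*B=-\Delta+\lambda^2-\frac{4\lambda}{\abs\xi}.
\]
Here $-\Delta+\lambda^2\colon H^2\to L^2$ is invertible, and multiplication by $\abs\xi^{-1}$ is compact from $H^2$ to $L^2$. For the latter, use Rellich's theorem and Hardy's inequality on a large ball, and the smallness of $\abs\xi^{-1}$ outside it. So $B^*B\colon H^2\to L^2$ is Fredholm of index zero.

The kernel of $B^*B$ is $\CC\varphi$, because $\langle B^*B\psi,\psi\rangle=\norm{B\psi}^2$ and $B\psi=\varphi\nabla(\psi/\varphi)$. Its range therefore has codimension one and, being orthogonal to $\varphi$, equals $\varphi^\perp$. By the open mapping theorem, $g=B^*B\psi$ with $\norm\psi_{H^2}\lesssim\norm g$. Take $V=B\psi$.
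\end{proof}

\end{document}
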